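# Fully dynamic light spanners with constant worst-case recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(1+\varepsilon)$-spanner of constant degree and constant lightness for a point set in $\mathbb R^d$ under insertions and deletions. Every update changes $O(1)$ edges and takes $O(\log n)$ time. Both bounds are deterministic, worst-case, and independent of the aspect ratio. We also obtain constant degree, lightness and worst-case recourse in every doubling metric.

## 1. Introduction

Write $|xy|$ for the distance between $x$ and $y$. A graph $H$ on a finite point set $P$, with edges weighted by length, is a *$(1+\varepsilon)$-spanner* if $d_H(x,y)\le(1+\varepsilon)|xy|$ for all $x,y\in P$. Its *lightness* is its weight $\mathrm{wt}(H)$ divided by the minimum spanning tree weight $\mathrm{mst}(P)$. The set $P$ starts empty and undergoes insertions and deletions. The *recourse* of an update is the number of edges added or removed. Let $n$ and $\Delta$ be the current size and aspect ratio of $P$.

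**Previous results.** Without a lightness guarantee, constant degree and $O(\log n)$ update time are known [GR, CHJ]. Eppstein and Khodabandeh [EK] were the first to maintain constant lightness with small recourse. They asked whether deletions can be handled with $O(1)$ amortized recourse, and whether updates can be made efficient. Bhore, Conroy and Filtser [BCF] then gave worst-case bounds and an efficient algorithm in doubling metrics. To our knowledge, these are the best previous results with constant lightness.

| | Space | Insertion recourse | Deletion recourse | Degree | Update time |
|---|---|---|---|---|---|
| [EK] | $\mathbb R^d$ | $O(1)$ amortized | $O(\log\Delta)$ amortized | $O(1)$ | no bound |
| [BCF] | doubling | $O(\log\Delta)$ | $O(\log\Delta)$ | $O(\log\Delta)$ | $(\log\Delta)^{O(d)}$ |
| **Theorem 1** | $\mathbb R^d$ | $O(1)$ | $O(1)$ | $O(1)$ | $O(\log n)$ |
| **Theorem 2** | doubling | $O(1)$ | $O(1)$ | $O(1)$ | no bound |

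Bounds not marked amortized are worst-case. In fixed dimension $\log\Delta=\Omega(\log n)$, and $\Delta$ is not bounded by any function of $n$.

**New results.** Fix $d$ and $0<\varepsilon\le1/2$. Throughout, $C_d$ denotes a constant that depends only on $d$ and may change between occurrences. The notation $O(\cdot)$ hides factors of the form $C_d\,\varepsilon^{-O(d)}$.

**Theorem 1.** *There is a deterministic data structure of size $O(n)$ that maintains a $(1+\varepsilon)$-spanner of $P\subset\mathbb R^d$ with maximum degree $O(1)$ and lightness $O(1)$. In the worst case, each insertion or deletion changes $O(1)$ edges and takes $O(\log n)$ time.*

The time bound is for the real RAM with the usual constant-time quadtree primitives [H, Ch. 2]. These find the dyadic cube of a given size containing a point, and the smallest dyadic cube containing two points.

**Theorem 2.** *In any metric space of doubling dimension $d$, a deterministic online algorithm maintains a $(1+\varepsilon)$-spanner with maximum degree $O(1)$, lightness $O(1)$, and worst-case recourse $O(1)$ per insertion or deletion.*

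The algorithm of Theorem 2 uses distances between points inserted so far, including deleted ones. We claim no time bound for it, so the update time of [BCF] is improved only in Euclidean space. The recourse in both theorems is optimal up to the constant.

**Approach.** We start from a sparse but heavy *candidate graph* built from locality-sensitive orderings [CHJ]. We keep only its edges near certain *marked* locations and scales. Changing one mark affects the justification of only a constant number of other marks. A discontinuous potential then shows that a constant number of repairs per update, largest first, keeps the marks light. This step is in the spirit of [GGK].

In $\mathbb R^d$ we avoid shortest-path computations entirely. Marks are placed using local flatness numbers, whose sum is controlled by Jones's traveling salesman theorem. That theorem was used to add shortcuts to curves in [AS]. In doubling metrics we instead adapt the scale classes and penalized path lengths of [EK].

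We use two published geometric results.

**Fact A** ([G, BLW]). For $0<\eta\le1/2$, every finite set in $\mathbb R^d$, or in a metric of doubling dimension $d$, has a $(1+\eta)$-spanner of lightness $C_d\,\eta^{-O(d)}$.

**Fact B** (Jones [J], Okikiolu [O]). Let $\Gamma\subset\mathbb R^d$ be connected. For a dyadic cube $Q$, let $3Q$ be its concentric threefold dilate. Let $\omega(Q)$ be the infimum over lines $L$ of $\sup_{x\in\Gamma\cap3Q}\operatorname{dist}(x,L)$, or $0$ if $\Gamma\cap 3Q$ is empty. Then
$$\sum_Q \omega(Q)^2/\operatorname{diam}(Q)\le C_d\operatorname{length}(\Gamma).$$

## 2. The candidate graph

The following construction is essentially that of [CHJ]; see [FL, LL] for doubling metrics. We include a proof because we need property (G3). We will use $\gamma=\varepsilon/C_d\le10^{-4}$.

**Lemma 3.** *In $\mathbb R^d$ or a doubling metric, one can maintain a graph $G$ on $P$ with these properties.*

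- **(G1)** *$G$ has degree $O(1)$, and each update changes $O(1)$ edges.*
- **(G2)** *For all distinct $u,v\in P$, there is an edge $ab$ with $|ua|,|vb|\le\gamma|uv|$. We call any such edge a **proxy** of $(u,v)$.*
- **(G3)** *Only $O(1)$ edges of length at least $r$ have an endpoint in any given ball of radius $r$.*

*In $\mathbb R^d$, this takes $O(n)$ space and $O(\log n)$ worst-case time per update.*

*Proof.* We construct $O(1)$ *hierarchies*. Each is a sequence of nested partitions into clusters, with one partition for every level $k$ in a residue class modulo an integer $J$, where $2^J\le C_d/\gamma$. They will satisfy:

1. Level-$k$ clusters have diameter at most $C_d2^k$. For $K\ge1$, a ball of radius $K2^k$ meets at most $C_dK^{O(d)}$ of them. Any two points share a cluster at some level.
2. Every cluster has one of $O(1)$ labels, and siblings have distinct labels. The clusters containing a point, and their labels, are never reassigned.
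3. For $u\ne v$, some hierarchy has two distinct sibling clusters of diameter at most $\gamma|uv|$, containing $u$ and $v$ respectively.

For every pair of labels, fix an order of all labels in which that pair is adjacent. A hierarchy and a label order give a depth-first order of the points, in which every cluster is an interval. Let $G$ join the points of $P$ that are consecutive in at least one of these $O(1)$ orders.

Property (G1) is immediate. For (G2), take an order in which the two siblings from item 3 are adjacent. The last point of $P$ in the earlier sibling is joined to the first point in the later one. For (G3), take in each order the highest level whose diameter bound is less than $r$. Only $O(1)$ clusters of that level meet the ball. Every edge in question leaves one of them, and at most two edges of the order leave an interval.

*Hierarchies in $\mathbb R^d$.* For $\sigma\in\{\pm1/3\}^d$, use the level-$k$ cubes
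$$2^k\big(z+(-1)^k\sigma+[0,1)^d\big),\qquad z\in\mathbb Z^d.$$
They are nested because $3\sigma\in\mathbb Z^d$, and every bounded set lies in one of them. Take the least $J$ with $2^J\ge6\sqrt d/\gamma$. Use one hierarchy for each $\sigma$ and each residue, and label a cube by its position in its parent.

For item 3, choose $k$ with $3|uv|<2^k\le6|uv|$. In each coordinate, the level-$k$ boundaries for the two signs are at least $2^k/3$ apart. So some $\sigma$ puts $u,v$ in one level-$k$ cube. Its children, at level $k-J$, have diameter at most $\gamma|uv|$.

Below any fixed level, each grid is a translate of the standard dyadic grid. Comparisons therefore take constant time, and each order can be kept in a balanced search tree.

*Hierarchies in doubling metrics.* Take the least $J$ with $2^J\ge32/\gamma$. For each $k\in\mathbb Z$, an arriving point joins the net $N_k$ if it is farther than $2^k$ from all current members. Points never leave the nets. On joining $N_k$, a point receives a level-$k$ label different from those of all members within distance $6\cdot2^{k+J}$. By packing, $O(1)$ labels suffice.

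Use one hierarchy for each residue and each label $\chi$. The parent of $x\in N_k$ is fixed when $x$ arrives. It is the unique point of $N_{k+J}$ with label $\chi$ within distance $3\cdot2^{k+J}$, if there is one. Otherwise it is any point of $N_{k+J}$ within distance $2^{k+J}$.

Every point is its own parent at all sufficiently low levels. It thus has an ancestor at each level $k$ of the hierarchy, within distance $4\cdot2^k$. A cluster consists of the points with a given ancestor and carries that ancestor's label. Items 1 and 2 follow.

For item 3, choose $k$ with $8\cdot2^k\le\gamma|uv|<16\cdot2^k$. For every $\chi$, the level-$k$ ancestors of $u,v$ are distinct and lie in $B(u,2^{k+J})$. When the first point of this ball arrived, it was within $2^{k+J}$ of some $z\in N_{k+J}$. If $\chi$ is the label of $z$, both ancestors have parent $z$. ∎

## 3. A scheduling lemma

Consider a changing finite set of *marks*, initially empty. Each mark has a fixed positive *size* and a varying *density* $a\ge0$. Fix $\theta\in(0,1)$. A mark is *poor* if $a<\theta$ and *rich* otherwise. Its *score* is
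$$f(a)=\begin{cases}-\theta&\text{if }a<\theta,\\ \min(a,1)&\text{if }a\ge\theta.\end{cases}$$
The function $f$ is nondecreasing, and
$$\text{a density drop of at most }\delta\text{ lowers the score by at most }\delta+2\theta.\tag{1}$$

Let $\Phi(\tau)$ be the total score of the marks of size at least $\tau$. Suppose that the marks undergo two kinds of operation.

- **(S1)** An *external change* lowers each $\Phi(\tau)$ by at most $A$.
- **(S2)** Any poor mark can be *repaired*. If it has size $s$, this raises $\Phi(\tau)$ by at least $\theta$ for all $\tau\le s$, and lowers no $\Phi(\tau)$ by more than $1$.

A *round* consists of one external change followed by $\lceil A/\theta\rceil$ repairs, each applied to a currently largest poor mark. We stop early if no mark is poor.

**Lemma 4.** *After every round, $\#\mathrm{poor}\le(\#\mathrm{rich}+1)/\theta$, and for every $D>0$,*
$$\sum_{\text{poor, size}\le D}\mathrm{size}\ \le\ \frac1\theta\Big(D+\sum_{\text{rich}}\mathrm{size}\Big).$$

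*Proof.* Fix $\tau$. We show by induction that $\Phi(\tau)\ge-1$ after every round. Consider the states after the external change and after each repair.

If all these states have a poor mark of size at least $\tau$, then all $\lceil A/\theta\rceil$ repairs act on such marks. Together they make up for the external change.

Otherwise, take the last state with no such mark. In that state $\Phi(\tau)\ge0$. The next repair, if any, lowers $\Phi(\tau)$ by at most $1$. Every later repair acts on a mark of size at least $\tau$ and raises $\Phi(\tau)$.

Thus $\theta\,p(\tau)\le r(\tau)+1$, where $p(\tau)$ and $r(\tau)$ count the poor and rich marks of size at least $\tau$. Small $\tau$ gives the first claim. Integrating over $0<\tau\le D$ gives the second. ∎

## 4. Euclidean space: proof of Theorem 1

In this section, cubes are standard half-open dyadic cubes. A cube $Q$ has center $c_Q$ and diameter $\ell(Q)$. Its children are its $2^d$ subcubes of half the diameter.

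### 4.1 Marking a weighted quadtree

Let $w$ assign nonnegative weights to cubes, with $N$ nonzero weights of total $W$. Given a finite set of marked cubes, define the *load*
$$\lambda(Q)=w(Q)+\sum_{\text{unmarked children }C\text{ of }Q}\lambda(C).$$
Equivalently, $\lambda(Q)$ is the sum of $w(R)$ over all $R\subseteq Q$ for which no cube $R'$ with $R\subseteq R'\subsetneq Q$ is marked. An unmarked cube is *overloaded* if $\lambda(Q)\ge\ell(Q)$.

**Lemma 5.** *Starting from $w=0$, one can process each change of a single weight by changing at most $11$ marks, in worst-case time $O(\log(N+2))$ and space $O(N+1)$, so that:*

1. *no cube is overloaded;*
2. *for every $D>0$, the marked cubes of diameter at most $D$ have total diameter at most $20W+4D$.*

*Proof.* Apply Section 3 with size $\ell(Q)$, density $\lambda(Q)/\ell(Q)$ and $\theta=1/4$. Both operations below preserve item 1.

*External change.* To change $w(Q)$, first mark $Q$ if it is unmarked, and then set its weight.

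If $Q$ was already marked, only its own load changes, and its score drops by at most $5/4$. Otherwise, the new mark has score at least $-1/4$. The loads of its proper ancestors drop by the old value of $\lambda(Q)$, up to and including the first marked ancestor $V$, if there is one. No other load changes. The drop is less than $\ell(Q)\le\ell(V)/2$, so by (1) the score of $V$ drops by at most $1$. Hence (S1) holds with $A=5/4$.

*Repair of a poor cube $F$.* Unmark $F$. If some cube is now overloaded, mark the smallest overloaded cube $U$.

Let $V$ be the first marked proper ancestor of $F$, if there is one. Unmarking $F$ adds $\lambda(F)$ to the loads of its proper ancestors up to and including $V$. The cube $F$ itself is not overloaded. If no cube is overloaded, a score of $-1/4$ disappears and no score decreases.

Otherwise $U$ lies strictly above $F$ and strictly below $V$. Its score is $1$. Let $\lambda_0<\ell(U)$ be its load before the repair. The net change of load above $U$, up to and including $V$, is $-\lambda_0$. So no cube remains overloaded. Among the other marks only $V$ changes density, by less than $1/2$, and its score drops by at most $1$. This proves (S2).

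A round has at most five repairs and so changes at most $11$ marks. Each weight contributes to the load of at most one marked cube. The rich cubes therefore number at most $N$ and have total diameter at most $4W$. Lemma 4 gives item 2 and bounds the number of marks by $5N+4$.

*Implementation.* Maintain the compressed quadtree $\mathcal T$ whose nodes are the marked cubes, the cubes of nonzero weight, and their pairwise lowest common ancestors. It is a forest with at most one tree per orthant and $O(N+1)$ nodes. Adding or removing a cube changes $O(1)$ nodes and links. These are found in logarithmic time using a balanced search tree of the nodes in depth-first order [H, Ch. 2]. A new node is initially unmarked with weight zero, and its load is computed from its children in $\mathcal T$.

The cube $U$ is always a node of $\mathcal T$. Indeed, a cube outside $\mathcal T$ has weight zero and at most one child of nonzero load. If it were overloaded, that child would be overloaded too.

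Store $\mathcal T$ in a dynamic tree structure with worst-case logarithmic operations [ST, AHLT]. Each node stores its slack $\ell-\lambda$ and a flag that is $0$ if the node is marked and $1$ otherwise. These structures support links, cuts, access to values, and adding a constant along a path. They also find the first node of a path with a nonpositive value, by one descent guided by the stored path minima.

We find $V$ using the flags and $U$ using the slacks, and update loads by path additions. Each operation changes the density of only $O(1)$ marks, so the poor marks can be kept in a priority queue ordered by size. ∎

### 4.2 The spanner

For a cube $Q$ with $\ell=\ell(Q)$, let $E_Q$ be the set of edges of $G$ that have length at least $\ell/6$ and both endpoints in $B(c_Q,8\ell)$. Let $X_Q$ be the set of their endpoints. By (G3), $|E_Q|=O(1)$. Each edge belongs to at most $C_d$ sets $E_Q$, which can be listed in constant time. Since $\gamma\le10^{-4}$, we have:

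> **(P)** If $p,q\in P\cap B(c_Q,7\ell)$ and $|pq|\ge\ell/5$, then every proxy of $(p,q)$ belongs to $E_Q$.

If $E_Q$ is empty, put $w(Q)=0$. Otherwise, let $L_Q$ be the line through a farthest pair of $X_Q$, and put
$$h(Q)=\max_{x\in X_Q}\operatorname{dist}(x,L_Q).$$
Say that $Q$ has a *gap* if there are $a,b\in X_Q\cap B(c_Q,3\ell)$ with $|ab|\ge\ell/2$ such that no point of $X_Q$ is within $\ell/100$ of $(a+b)/2$. Define
$$w(Q)=\frac{h(Q)^2}{\gamma^2\ell}+\begin{cases}\ell&\text{if $Q$ has a gap},\\0&\text{otherwise.}\end{cases}$$
Maintain marks for these weights by Lemma 5. The spanner is
$$H=\bigcup_{Q\text{ marked}}E_Q.$$

The weight $w(Q)$ depends only on $Q$ and $E_Q$, and is computable in $O(1)$ time. A point update changes $O(1)$ edges of $G$, hence $O(1)$ sets $E_Q$ and $O(1)$ weights. We pass these weight changes to Lemma 5 one at a time. In total $O(1)$ marks change, and so do $O(1)$ edges of $H$.

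There are $O(n)$ nonempty sets $E_Q$. We keep them in a balanced search tree, and keep for each edge the number of marked cubes that use it. Since $H\subseteq G$, this proves the degree, recourse, time and space bounds. It remains to bound lightness and stretch.

### 4.3 Lightness

**Lemma 6.** $W=O(\mathrm{mst}(P))$.

*Proof.* We bound the two terms of $w$ separately.

*Flatness.* Apply Fact B to the union $\Gamma$ of the segments of a minimum spanning tree. Let $Q'$ be the ancestor of $Q$ with side length in $(8\ell(Q),16\ell(Q)]$. Then $X_Q\subseteq\Gamma\cap3Q'$.

We claim that $h(Q)\le2\omega(Q')$. Let $a,b$ be the farthest pair defining $L_Q$, and let $x\in X_Q\setminus L_Q$. Since $ab$ is a longest side of the triangle $abx$, the width of this triangle equals $\operatorname{dist}(x,L_Q)$. If its vertices are within distance $r$ of a line, they are also within distance $r$ of the projection of that line to their plane. The width is then at most $2r$, proving the claim.

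Each $Q'$ arises from at most $C_d$ cubes $Q$. Therefore $\sum_Qh(Q)^2/\ell(Q)\le C_d\,\mathrm{mst}(P)$.

*Gaps.* By Fact A, take a $(1+\eta)$-spanner $S$ with $\eta=10^{-7}$ and weight at most $C_d\,\mathrm{mst}(P)$. Suppose $a,b$ witness a gap of $Q$. Put $\ell=\ell(Q)$ and $m=(a+b)/2$. View a shortest $a$–$b$ path in $S$ as a polygonal curve, and let $y$ be the point halfway along it. Then $|ya|,|yb|\le(1+\eta)|ab|/2$ and $|ab|\le6\ell$. The parallelogram law gives
$$|ym|^2\le\big((1+\eta)^2-1\big)|ab|^2/4<(\ell/500)^2.$$

Suppose the path edge containing $y$ had length at most $\ell/500$. One of its endpoints $p$ would satisfy $|pm|\le\ell/250$, and hence $\ell/5\le|pa|\le4\ell$. By (P), $X_Q$ would contain a point within $\ell/250+4\gamma\ell<\ell/100$ of $m$, a contradiction.

So this edge has length between $\ell/500$ and $7\ell$, and it meets $B(c_Q,4\ell)$. Charge $\ell$ to it. Each edge of $S$ is charged by at most $C_d$ cubes, each time at most $500$ times its length. The gap terms therefore sum to at most $C_d\,\mathrm{mst}(P)$. ∎

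A cube with $E_Q\ne\emptyset$ has $\ell(Q)\le6\operatorname{diam}(P)\le6\,\mathrm{mst}(P)$, and $\mathrm{wt}(E_Q)=O(\ell(Q))$. Lemma 5 with $D=6\,\mathrm{mst}(P)$, together with Lemma 6, gives $\mathrm{wt}(H)=O(\mathrm{mst}(P))$.

### 4.4 Stretch

**Lemma 7.** *Suppose $\gamma\le\varepsilon/12$ and $\gamma$ is at most a sufficiently small constant depending only on $d$. If no cube is overloaded, then $H$ is a $(1+\varepsilon)$-spanner.*

*Proof.* We prove $d_H(u,v)\le(1+\varepsilon)|uv|$ by induction on $|uv|$. The plan is to split $(u,v)$ repeatedly at approximate midpoints, and to bound the resulting detour by the loads of a few unmarked cubes.

**Step 1: the splitting tree.** For an ordered pair $\pi=(x,y)$ of distinct points of $P$, write $|\pi|=|xy|$. Let $Q_\pi$ be the cube containing $x$ with $\ell(Q_\pi)\le|\pi|<2\ell(Q_\pi)$. Call $\pi$ *served* if it has a proxy in $H$. Call it *tilted* if the angle between $y-x$ and $v-u$ exceeds $45^\circ$.

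Build a binary tree with root $(u,v)$, in which served and tilted pairs are leaves. Consider any other pair $\pi=(x,y)$. Its proxies lie in $E_{Q_\pi}$ by (P), so $Q_\pi$ is unmarked. Thus $w(Q_\pi)<\ell(Q_\pi)$. It follows that $Q_\pi$ has no gap and
$$h(Q_\pi)<\gamma|\pi|.\tag{2}$$
Apply the absence of a gap to the endpoints of a proxy of $\pi$. This gives $m\in X_{Q_\pi}$ within $|\pi|/50$ of $(x+y)/2$. The children of $\pi$ are $\pi_1=(x,m)$ and $\pi_2=(m,y)$. They satisfy
$$0.48|\pi|\le|\pi_i|\le0.52|\pi|,\tag{3}$$
and each makes an angle of less than $3^\circ$ with $\pi$.

The tree is finite because $P$ is finite. Its leaves form a walk from $u$ to $v$. Let $\Lambda\ge|uv|$ be the length of this walk. We will show that
$$\Lambda\le(1+\gamma)|uv|.\tag{4}$$

For an internal pair $\pi=(x,y)$, put
$$h_\pi=h(Q_\pi),\qquad t_\pi=\max\{\operatorname{dist}(x,L_{Q_\pi}),\operatorname{dist}(y,L_{Q_\pi})\}.$$
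For a leaf, put $h_\pi=0$ and $t_\pi=\gamma|\pi|$. Define
$$Y=\sum_{\pi\text{ internal}}\frac{h_\pi^2}{|\pi|},\qquad T=\sum_{\pi\text{ internal}}\frac{t_\pi^2}{|\pi|}.$$

**Step 2: $Y\le C_d\gamma^2|uv|$.** First, any cube $Q$ equals $Q_\pi$ for at most four internal pairs. By (3), at most two of these pairs lie on any root-to-leaf path, so they split into two antichains.

Every pair in the tree has positive projection on $v-u$. Hence the projections of two children partition the projection of their parent. Within each of our antichains, the projections therefore have disjoint interiors. Each has length at least $\ell(Q)/\sqrt2$ and starts in the projection of $Q$, which has length at most $\ell(Q)$. So each antichain has at most two members.

Next, let $s=\ell(Q_{(u,v)})$. We claim that if $\pi=(x,y)$ is internal, then every cube $R\supseteq Q_\pi$ with $\ell(R)\le s$ is unmarked. Let $\pi'$ be the lowest ancestor of $\pi$, possibly $\pi$ itself, with $|\pi'|\ge\ell(R)$. Then $|\pi'|<2.1\,\ell(R)$. Summing (3) along the tree shows that $x$ is within $1.1|\pi'|$ of the first endpoint of $\pi'$. Both endpoints of $\pi'$ thus lie in $B(c_R,7\ell(R))$. If $R$ were marked, (P) would make the internal pair $\pi'$ served. This proves the claim.

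Consequently, $w(Q_\pi)$ contributes to the load of an unmarked cube of diameter $s$. That cube contains $x$, so it meets $B(u,3s)$. There are at most $C_d$ such cubes, each of load less than $s$. Since $h_\pi^2/|\pi|\le\gamma^2w(Q_\pi)$, the bound on $Y$ follows.

**Step 3: $T\le4\gamma^2\Lambda+500Y$.** We first show that every internal pair $\pi=(x,y)$ satisfies
$$t_\pi\le\max_{i=1,2}\,(t_{\pi_i}+3h_{\pi_i}+3h_\pi).\tag{5}$$
Put $L=L_{Q_\pi}$. We bound $\operatorname{dist}(x,L)$ using $\pi_1$. The argument for $y$ and $\pi_2$ is the same.

Let $ab$ be a proxy of $\pi_1$, with $|xa|\le\gamma|\pi_1|$. By (P), $a,b\in X_{Q_\pi}$. If $\pi_1$ is a leaf, then $\operatorname{dist}(x,L)\le\gamma|\pi_1|+h_\pi$, as required.

Otherwise $a,b$ also belong to $X_{Q_{\pi_1}}$. Let $x',a',b'$ be the projections of $x,a,b$ to $L_{Q_{\pi_1}}$. By (2), $|a'b'|\ge(1-4\gamma)|\pi_1|\ge|x'a'|$. Hence $x'=(1-\mu)a'+\mu b'$ for some $|\mu|\le1$. Both $a'$ and $b'$ are within $h_{\pi_1}+h_\pi$ of $L$, so $x'$ is within $3(h_{\pi_1}+h_\pi)$ of $L$. As $|xx'|\le t_{\pi_1}$, this proves (5).

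Using $(p+q)^2\le\frac32p^2+3q^2$ in (5), we obtain
$$t_\pi^2\le\tfrac32\big(t_{\pi_1}^2+t_{\pi_2}^2\big)+54\big(h_\pi^2+h_{\pi_1}^2+h_{\pi_2}^2\big).$$
Divide by $|\pi|$, use $1/|\pi|\le0.52/|\pi_i|$, and sum over internal pairs. The sum of $t_\pi^2/|\pi|$ over the leaves is $\gamma^2\Lambda$, so
$$T\le0.8\,(T+\gamma^2\Lambda)+100Y.$$
Rearranging gives the bound on $T$.

**Step 4: the detour.** Let $\pi$ be internal. Its proxies lie in $E_{Q_\pi}$, so (2) gives $t_\pi\le2\gamma|\pi|$. The component of either child perpendicular to $L_{Q_\pi}$ has length at most $t_\pi+h_\pi\le3\gamma|\pi|$.

Each child therefore makes an angle of less than $1^\circ$ with this line. The two children make an angle of less than $6^\circ$ with each other, so their projections to the line point the same way. The lengths of these projections thus sum to at most $|\pi|$.

By Pythagoras, a vector of length $r$ with perpendicular component $\beta$ is longer than its projection by at most $\beta^2/r$. Hence
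$$|\pi_1|+|\pi_2|-|\pi|\le\frac{2(t_\pi+h_\pi)^2}{0.48|\pi|}\le\frac{9(t_\pi^2+h_\pi^2)}{|\pi|}.$$
The left side telescopes over the tree. Steps 2 and 3 now give
$$\Lambda-|uv|\le9(T+Y)\le C_d\gamma^2\Lambda.$$
This constant $C_d$ does not depend on $\gamma$. Taking $\gamma\le1/(2C_d)$ proves (4).

**Step 5: a path in $H$.** Projecting the walk on $v-u$ shows that the tilted leaves have total length at most
$$\frac{\Lambda-|uv|}{1-1/\sqrt2}\le4\gamma|uv|.$$
A tilted leaf is not the root, so by induction its stretch in $H$ is at most $2$.

For a served leaf $(x,y)$ with proxy $ab\in H$, induction applies to $(x,a)$ and $(b,y)$. It gives
$$d_H(x,y)\le2|xa|+|ab|+2|by|\le(1+6\gamma)|xy|.\tag{6}$$
Therefore $d_H(u,v)\le(1+6\gamma)\Lambda+4\gamma|uv|\le(1+12\gamma)|uv|$. ∎

This completes the proof of Theorem 1.

## 5. Doubling metrics: proof of Theorem 2

### 5.1 Nodes, zones and densities

Put $\gamma=\varepsilon/20000$, and maintain $G$ and the nets $N_k$ from Lemma 3. Let $\kappa=2^{O(d)}$ bound the number of points of $N_k$ in any ball of radius $7\cdot2^k$. Put $\theta=1/(4\kappa^2)$. Let $g$ be the least integer with $\delta:=2^{-g}\le1/(88\kappa^2)$. Then
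$$\kappa^2(44\delta+2\theta)\le1.\tag{7}$$

When an edge $e$ enters $G$, choose $k$ with $2^k\le|e|<2^{k+1}$ and a point $c\in N_k$ within distance $2^k$ of an endpoint. The pair $(c,2^k)$ *owns* $e$ until $e$ leaves $G$.

A *node* is a pair $Q=(c_Q,s_Q)$ that currently owns an edge. Its *size* is $s_Q$, and its *class* is $\log_2s_Q\bmod g$. We maintain marks independently in each class, and nodes compared below always belong to the same class. Distinct sizes then differ by a factor of at least $1/\delta$.

Regard the metric space as isometrically embedded in an $\ell_\infty$ space. For a node $Q=(c,s)$, define:

- $E_Q$, the edges of $G$ of length at least $\gamma s$ with both endpoints in $B(c,40s)$;
- $X_Q$, the endpoints of these edges that lie in $B(c,10s)$;
- the *zone* $Z_Q$, the points of $\ell_\infty$ within distance $12\gamma s$ of $X_Q$.

Then $|E_Q|=O(1)$ by (G3), and $Z_Q\subseteq B(c,11s)$. The spanner $H$ is the union of the sets $E_Q$ over the marked nodes of all classes. It has degree $O(1)$ because $H\subseteq G$.

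> **(Z)** Every $p\in P\cap B(c,8s)$ is within distance $11\gamma s$ of $X_Q$.

To see this, take an edge owned by $Q$. One of its endpoints $q$ satisfies $s/2\le|pq|\le11s$. A proxy of $(p,q)$ lies in $E_Q$ and supplies the required point.

Let $Q$ own $e=uv$. A *chain* for $e$ is a finite sequence of points of $\ell_\infty$ from $u$ to $v$. A hop $xy$ of the chain is *cheap* if $x,y\in Z_F$ for some marked node $F$ smaller than $Q$. A cheap hop costs $|xy|$, and any other hop costs $(1+\varepsilon)|xy|$. Let $\mathrm{cost}(e)$ be the infimum cost of a chain. The *density* of $Q$ is
$$a(Q)=\max_{e\text{ owned by }Q}\ \frac2\varepsilon\left(\frac{\mathrm{cost}(e)}{|e|}-1\right).$$
An unmarked node is *overloaded* if $a(Q)\ge1$. We maintain the invariant that no node is overloaded.

Densities can be computed from the distances in $P$. By shortcutting, a chain needs at most one cheap hop per zone and no two consecutive other hops. Every finite metric extension of $P$ can be realized in $\ell_\infty$. So $\mathrm{cost}(e)$ is the minimum of finitely many linear programs, whose variables are the distances involving chain points.

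### 5.2 Updates

Say that $F$ is *near* $Q$ if $s_F<s_Q$ and $|c_Fc_Q|\le7s_Q$.

**Lemma 8.** *Marking a node $F$ raises no density, and unmarking it lowers none. For either operation:*

1. *$a(Q)$ can change only if $F$ is near $Q$, and it changes by at most $44\delta$.*
2. *If $F$ is near a marked node $V$, no node larger than $V$ changes density.*
3. *At most $\kappa$ marked nodes change density.*

*Proof.* Monotonicity is immediate.

For an edge $e$ owned by $Q$, only chains of cost at most $(1+\varepsilon)|e|<4s_Q$ matter. They stay in $B(c_Q,5s_Q)$. If $F$ is smaller than $Q$ but not near it, this ball misses $Z_F$.

To bound the change, take a chain while $F$ is marked. Replace the part between its first and last points in $Z_F$ by one hop. This does not increase its cost. Unmarking $F$ then adds at most $22\varepsilon s_F\le22\varepsilon\delta|e|$. This proves item 1.

If $F$ is near $V$, then $X_F\subseteq P\cap B(c_V,8s_V)$. Property (Z) and $12\delta\le1$ give $Z_F\subseteq Z_V$, which proves item 2.

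By items 1 and 2, the marked nodes that change density all have the same size, and $F$ is near each of them. This gives item 3. ∎

To *release* a marked node $F$, unmark it. If other nodes become overloaded, mark all those of the smallest size among them.

By Lemma 8, this creates at most $\kappa$ marks, and $F$ is near each of them. Each has score $1$, since nodes of equal size do not affect one another.

A release leaves no node other than $F$ overloaded. This needs checking only for nodes larger than the new marks. By item 2, their densities would be unchanged if $F$ were marked again. That marking contains the original one, so their densities are at most their original values.

By (1), (7) and Lemma 8, a release lowers the scores of the other existing marks by at most $1$ in total. If it creates no mark, it lowers none of them.

*Repair.* Repair a poor mark by releasing it. Its own density is less than $\theta$, so it does not become overloaded. Its score $-\theta$ disappears. Any loss is at most $1$ and is accompanied by a new, larger mark of score $1$. Thus (S2) holds.

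*External change.* A point update changes $O(1)$ edges of $G$. By packing, only $O(1)$ nodes appear, disappear, or change their owned edges or their set $E_Q$. Call them *affected*, and proceed as follows.

1. Using the old $P$ and $G$, remove the affected nodes from the system one at a time. Release each one that is marked when its turn comes. Removed nodes are ignored by later releases.
2. Switch to the new $P$ and $G$. The remaining nodes keep their owned edges and zones, and hence their densities.
3. Add the affected nodes that now own an edge, and mark each of them.

No node is overloaded afterwards. Each removal or addition lowers each $\Phi(\tau)$ by at most $2$, so (S1) holds with $A=O(1)$. We run one round of Section 3 per update in each class. This changes $O(1)$ marks and $O(1)$ edges of $H$.

### 5.3 Lightness

By Fact A, let $S$ be a $(1+\theta\varepsilon/4)$-spanner of $P$ of weight $O(\mathrm{mst}(P))$. A rich mark $Q$ owns an edge $e$ with $\mathrm{cost}(e)\ge(1+\theta\varepsilon/2)|e|$.

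A shortest path in $S$ between the endpoints of $e$ is a chain of length at most $(1+\theta\varepsilon/4)|e|$. Its hops that are not cheap must therefore have total length at least $\theta|e|/4\ge\theta s_Q/4$. Let $Q$ charge these edges of $S$.

The path lies in $B(c_Q,5s_Q)$, so by (Z) its vertices lie in $Z_Q$. Its edges are thus cheap for every larger node of the class. Consequently each edge of $S$ is charged by marks of only one size in the class, and by at most $\kappa$ of them. In each class,
$$\sum_{Q\text{ rich}}s_Q\le4\kappa\,\mathrm{wt}(S)/\theta.$$
Every node has size at most $\operatorname{diam}(P)$, and $\mathrm{wt}(E_Q)=O(s_Q)$. Apply Lemma 4 with $D=\operatorname{diam}(P)$ and sum over the $g$ classes. This gives $\mathrm{wt}(H)=O(\mathrm{mst}(P))$.

### 5.4 Stretch

A *route* is a walk in $P$ made of edges of $H$, priced at their length, and *jumps*, priced at $1+\varepsilon$ times their length. It suffices to find, for all distinct $p,q\in P$, a route of price less than $(1+\varepsilon)|pq|$. Every jump of such a route is shorter than $|pq|$. By induction on distance, it can be replaced by a path in $H$ whose length is at most its price.

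Let $e=uv$ be a proxy of $(p,q)$, owned by $Q$. If $Q$ is marked, then $e\in H$, and the calculation in (6) gives a route of price at most $(1+6\gamma)|pq|$.

Otherwise $e$ has a chain of cost less than $(1+\varepsilon/2)|e|$. Let $\mathcal F$ be the set of marked nodes smaller than $Q$ whose zones contain a point of this chain. We may assume every interior point of the chain lies in one of these zones, since deleting any other point does not increase the cost.

*Selecting balls.* Process $\mathcal F$ from largest to smallest. Select $F$ unless an already selected node $F^*$ satisfies $|c_Fc_{F^*}|\le12(s_F+s_{F^*})$. If $F$ is selected, put $F^*=F$. In either case $s_F\le s_{F^*}$ and
$$Z_F\subseteq B(c_{F^*},35s_{F^*}).$$
Call the balls on the right the *selected balls*.

The zones of two selected nodes $F,F'$ are more than $s_F+s_{F'}$ apart. The chain visits all these zones and has length at most $2|e|$. Hence
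$$\sum_{F\text{ selected}}s_F\le2|e|.\tag{8}$$
If only one node is selected, (8) holds because its size is less than $|e|$.

*Shortening the chain.* Start at $u$. If a later chain point shares a selected ball with the current point, hop to the last such point, and assign the hop to that ball. Otherwise take the next hop of the original chain, which cannot be cheap.

Each selected ball contains at most two retained points and is assigned at most one hop. Count assigned hops at their length and other hops at $1+\varepsilon$ times their length. By the triangle inequality, the total cost is still less than $(1+\varepsilon/2)|e|$.

*Moving into $P$.* Each retained interior point $y$ lies in some zone $Z_F$. Move it to a point $\hat y\in X_F$ within distance $12\gamma s_F\le12\gamma s_{F^*}$, and leave $u,v$ fixed. Since $y$ lies in the selected ball of $F^*$, (8) bounds the total displacement by $48\gamma|e|$.

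Consider a hop $yz$ and put $r=|y\hat y|+|z\hat z|$. If the hop is unassigned, jump from $\hat y$ to $\hat z$, at price at most $(1+\varepsilon)|yz|+2r$. If it is assigned to the ball of $F=(c,s)$, there are three cases.

- If $r>s$, then $|yz|\le70s<70r$. A jump has price at most $|yz|+72r$.
- If $|\hat y\hat z|<2\gamma s$, a jump has price at most $4\gamma s$.
- Otherwise $\hat y,\hat z\in B(c,36s)$, and their proxies lie in $E_F\subseteq H$. As in (6), there is a route of price at most $(1+6\gamma)|\hat y\hat z|\le|yz|+r+432\gamma s$.

The values $r$ sum to at most $96\gamma|e|$. Together with (8), this gives a route from $u$ to $v$ of price at most $(1+\varepsilon/2+8000\gamma)|e|=(1+0.9\varepsilon)|e|$. Adding the jumps $pu$ and $vq$ gives price at most
$$\big((1+0.9\varepsilon)(1+2\gamma)+4\gamma\big)|pq|<(1+\varepsilon)|pq|.$$
This completes the proof of Theorem 2. ∎

## References

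[AHLT] S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms* 1, 2005.

[AS] J. Azzam, R. Schul. How to take shortcuts in Euclidean space: making a set into a short quasi-convex set. *Proc. London Math. Soc.* 105, 2012.

[BCF] S. Bhore, J. Conroy, A. Filtser. Dynamic light spanners in doubling metrics. *SoCG* 2026. arXiv:2603.23490.

[BLW] G. Borradaile, H. Le, C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. *SODA* 2019.

[CHJ] T. M. Chan, S. Har-Peled, M. Jones. On locality-sensitive orderings and their applications. *SIAM J. Comput.* 49, 2020.

[EK] D. Eppstein, H. Khodabandeh. Maintaining light spanners via minimal updates. *CCCG* 2024. arXiv:2403.03290.

[FL] A. Filtser, H. Le. Locality-sensitive orderings and applications to reliable spanners. *STOC* 2022.

[G] L.-A. Gottlieb. A light metric spanner. *FOCS* 2015.

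[GGK] A. Gu, A. Gupta, A. Kumar. The power of deferral: maintaining a constant-competitive Steiner tree online. *SIAM J. Comput.* 45, 2016.

[GR] L.-A. Gottlieb, L. Roditty. An optimal dynamic spanner for doubling metric spaces. *ESA* 2008.

[H] S. Har-Peled. *Geometric Approximation Algorithms*. AMS, 2011.

[J] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1990.

[LL] A. La, H. Le. Dynamic locality sensitive orderings in doubling metrics. arXiv:2408.14617.

[O] K. Okikiolu. Characterization of subsets of rectifiable curves in $\mathbb R^n$. *J. London Math. Soc.* 46, 1992.

[ST] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 1983.
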